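\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}

\title{\large\bf The $16$th Hilbert problem on algebraic limit cycles\\
for nodal curves in arbitrary position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Zhang proved that a real planar polynomial vector field of degree $m$
has at most $1+(m-1)(m-2)/2$ algebraic limit cycles if the union of its
invariant algebraic curves and the line at infinity is nodal. With no assumption
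on how the curves meet, the known bounds have order $m^4$, even for
non--singular curves.

We prove a bound of the optimal order $m^2$ with no assumption on how the curves
meet each other or the line at infinity. It suffices that each irreducible
curve, taken alone, has multiplicity at most two at the dicritical singularities
of the field. The bound follows from an estimate for the sum of the squares of
the degrees of such curves. We also construct a field of degree four with five
limit cycles on two non--singular curves. So Zhang's exact bound does not extend
to this class, and the conjecture of Llibre, Ram\'irez and Sadovskaia fails in
degree four.

\medskip
\noindent{\bf Key words and phrases:} algebraic limit cycles, invariant
algebraic curves, foliations of the projective plane, dicritical singularities.
\end{abstract}

\section{Introduction and statement of the results}\label{s1}

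Hilbert's $16$th problem asks, in its second part, how many limit cycles a real
vector field
\begin{equation}\label{field}
\X=P(x,y)\frac{\partial}{\partial x}+Q(x,y)\frac{\partial}{\partial y},
\qquad \max\{\deg P,\deg Q\}=m,
\end{equation}
can have. A limit cycle is {\it algebraic} if it lies on an algebraic curve. It
then lies on a unique irreducible curve $f=0$, and this curve is {\it
invariant}: $\X f=Kf$ for a polynomial $K$. Llibre, Ram\'irez and Sadovskaia
\cite{LRS} asked for a bound on the number of algebraic limit cycles in terms of
$m$. They found the exact one for curves in generic position, and proposed the
following answer in general.

\medskip
\noindent{\bf Conjecture.} {\it A field of degree $m$ has at most
$1+(m-1)(m-2)/2$ algebraic limit cycles.}
\medskip

After removal of the common factors of $P$ and $Q$, the field \eqref{field}
defines a foliation $\F$ of $\CP^2$ of degree at most $m$. All algebraic curves
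are considered in $\CP^2$. A singularity of $\F$ is {\it dicritical} if
infinitely many germs of invariant curves pass through it. A curve is {\it
nodal} if its singular points are ordinary double points.

The main theorem of Zhang \cite{Zh} says that {\it if the union of the invariant
algebraic curves and the line at infinity is nodal, then there are at most
$1+(m-1)(m-2)/2$ algebraic limit cycles for even $m$, and one less for odd $m$.}
He also gave a quadratic bound when no invariant algebraic curve contains a
dicritical singularity. Both results rest on the bound $m+2$ for the total
degree of the curves, due to Cerveau and Lins Neto \cite{CL} and to Carnicer
\cite{Ca}.

That bound fails when several curves may pass through one dicritical point. For
non--singular curves in arbitrary position, Llibre, Ram\'irez and Sadovskaia
\cite{LRS1} obtained {\it at most $m^4/4+3m^2/4+1$ algebraic limit cycles}.
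Barreira and Valls \cite{BV} recently showed that at most $m(m+1)/2-1$
irreducible curves carry limit cycles. For nodal curves this again gives the
order $m^4$, and we know of no better bound in the literature. The preprint
\cite{OA} asserts a finite bound for all limit cycles in each degree, but gives
no estimate of it.

We call an irreducible invariant curve {\it admissible} if its multiplicity at
every dicritical singularity of $\F$ is at most two. This is a condition on one
curve at a time. It holds for non--singular curves, for curves with only nodes,
cusps or other double points, and for curves which avoid the dicritical
singularities. So it is implied by the hypotheses of \cite{LRS}, of \cite{LRS1},
and of both theorems of \cite{Zh}.

\begin{maintheorem}\label{t1}
There is an absolute constant $c$ such that a real planar polynomial vector
field of degree $m$ has at most $c\,m^2$ limit cycles on admissible curves. In
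particular, if each irreducible invariant algebraic curve is nodal, then the
field has at most $c\,m^2$ algebraic limit cycles.
\end{maintheorem}

The exponent is optimal, since all the ovals of a non--singular curve of degree
$m$ can be limit cycles of a field of degree $m$, see \cite{Ch}. Theorem
\ref{t1} is deduced from a result on complex foliations.

\begin{maintheorem}\label{t2}
There is an absolute constant $c$ with the following property. If a foliation of
$\CP^2$ of degree $m$ has no rational first integral, then its admissible curves
$C_1,C_2,\dots$ satisfy
\[
\sum_i(\deg C_i)^2\le c\,m^2 .
\]
\end{maintheorem}

The singularities of the foliation may be arbitrarily degenerate. Our last
result shows that the exact bound of \cite{Zh} does depend on the mutual
position of the curves.

\begin{maintheorem}\label{t3}
There is a real planar polynomial vector field of degree $4$ with five
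hyperbolic algebraic limit cycles. Four lie on a non--singular quartic and one on
a non--singular conic. Hence the Conjecture is false for $m=4$.
\end{maintheorem}

We do not compute $c$, and when the whole union is nodal the bound of \cite{Zh}
is of course the sharper one. We also do not bound the number of limit cycles on
non--admissible curves. Such curves can have arbitrarily large degree already
for cubic fields \cite{CFZ,LZ}.

Section \ref{s2} contains the estimates for invariant curves that we need.
Theorems \ref{t1}--\ref{t3} are proved in Section \ref{s3}. The proof of
Proposition \ref{pA} is given in an appendix.

\section{Estimates for invariant algebraic curves}\label{s2}

We first recall some formulas from \cite[Chapters 1 and 2]{Br}. Let $\F$ be a
foliation of $\CP^2$ and put $M=\deg\F+2$. Blow up a singularity $p$, and let
$l_p\ge1$ be the vanishing order, along the exceptional line, of the pull--back
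of a local $1$--form defining the foliation. If that line is not invariant, then
$l_p\ge2$ and the line contains at most $l_p-2$ singularities.

A {\it cluster} is a finite set $\cP$ of singularities of $\F$ and of its
successive transforms which contains the predecessors of each of its points. On
the surface obtained by blowing up $\cP$, let $H$ be the class of a line and
$E_p$ the total transform of the exceptional line of $p$. The normal bundle of
the foliation and the sum of its Milnor numbers are
\begin{equation}\label{normal}
N=MH-\sum_{p\in\cP}l_pE_p,\qquad
\sigma(\cP)=M^2-3M+3-\sum_{p\in\cP}(l_p^2-l_p-1).
\end{equation}
A smooth invariant curve $\widetilde C$ on this surface, possibly disconnected,
satisfies
\begin{equation}\label{index}
N\cdot\widetilde C=\widetilde C^2+Z(\widetilde C).
\end{equation}
Here $Z(\widetilde C)$ counts the zeros of the local generating vector fields
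restricted to $\widetilde C$. A singularity contributes at most its Milnor number
to it.

We use the following two theorems, from \cite{Bo} (see also \cite[Corollary
6.9]{EV}) and \cite{CLS}.

\begin{theorem}[Bogomolov]\label{tB}
If $D$ is a smooth curve on a smooth complex projective surface, then no
invertible subsheaf of $\Omega^1(\log D)$ is big.
\end{theorem}

\begin{theorem}[Camacho, Lins Neto and Sad]\label{tCLS}
At a non--dicritical singularity $p$, every reduced invariant curve has
multiplicity at most $l_p+1$.
\end{theorem}

Since $N^*(\widetilde C)\subset\Omega^1(\log\widetilde C)$, the class
$\widetilde C-N$ is never big. This standard remark bounds the degree of a
single admissible curve.

\begin{lemma}\label{ldeg}
An admissible curve has degree at most $2M$.
\end{lemma}

\begin{proof}
Let $d$ be the degree and $\nu_p$ the multiplicities in the minimal resolution
of the curve. If $\nu_p\ge3$, then $p$ lies over a non--dicritical singularity
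and is itself non--dicritical. So $\nu_p\le 2l_p$ for all $p$. If $d>2M$, then
$2(\widetilde C-N)=\widetilde C+(d-2M)H+\sum(2l_p-\nu_p)E_p$ is big, which is
impossible.
\end{proof}

Now let $C_i=\{f_i=0\}$ be finitely many distinct irreducible invariant curves
of degrees $d_i\le d$, different from the line at infinity. Let $\cP$ be the
cluster of all points, infinitely near ones included, at which the strict
transform of their union is singular. After blowing up $\cP$, the strict
transforms $\widetilde C_i$ are smooth and disjoint. Write $\nu_i(p)$ for the
multiplicity of $C_i$ at $p$, and put
\[
s_p=\sum_i\nu_i(p),\qquad
T_i=-\widetilde C_i^2=\sum_p\nu_i(p)^2-d_i^2,\qquad
\cN=\{p\in\cP:\ s_p\le 2l_p\}.
\]
For $i\ne j$ we have $\sum_p\nu_i(p)\nu_j(p)=d_id_j$. Hence, in the Euclidean
norm,
\begin{equation}\label{norm}
\|\nu_i-\nu_j\|^2=T_i+T_j+(d_i-d_j)^2 .
\end{equation}
The {\it degree} of a rational function on an irreducible curve is the number of
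its poles on the normalization. Restricting the divisor of $f_i/f_j$ to
$\widetilde C_k$ gives, for distinct $i,j,k$,
\begin{equation}\label{ratio}
\deg\bigl((f_i/f_j)|_{C_k}\bigr)\le
\sum_p|\nu_i(p)-\nu_j(p)|\,\nu_k(p)+|d_i-d_j|\,d_k .
\end{equation}
In the rest of this section the constants in $O(\cdot)$ are absolute.

\begin{proposition}\label{pA}
There is an absolute constant $c_0$ such that, if $\sum_i d_i^2\ge c_0\,d(M+d)$,
then
\[
\sum_i|T_i|+\sum_{p\in\cN}s_p^2=O\bigl(d(M+d)\bigr).
\]
\end{proposition}

The curves need not be admissible here. By \eqref{norm} and \eqref{ratio}, the
proposition produces functions of low degree on the curves. The next lemma, an
argument of Castelnuovo--Halphen type, turns such a function into an equation of
low degree.

\begin{lemma}\label{lB}
Let $C$ be an irreducible plane curve of degree $d\ge100$ and geometric genus
$g$, with $2g-2\ge0.45\,d^2$. Let $t$ be a rational function on $C$ of degree
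$n\le d^2/5000$. Then $a_2t^2+a_1t+a_0=0$ on $C$ for some $a_j\in\C[x,y]$, not
all zero, of degree at most $6n/d$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Let $C'\subset\CP^2\times\CP^1$ be the graph of $t$. The
forms of bidegree $(\lfloor d/10\rfloor,21)$ make up a space of dimension
greater than $0.11\,d^2$. Their restrictions to $C'$ span a space of dimension at
most $d^2/10+21n+1<0.11\,d^2$. So we can choose a nonzero form vanishing on $C'$,
of bidegree $(a,b)$ with $a\le d/10$, $b\le21$ and $a+b$ minimal. By minimality
its zero set $\Sigma$ is irreducible and is not singular along $C'$.

Let $\widetilde\Sigma$ be the minimal resolution of the normalization of
$\Sigma$, and $C''$ the strict transform of $C'$. Let $H$ and $\Gamma$ be the
pull--backs of a line of $\CP^2$ and of a point of $\CP^1$. Then
$K_{\widetilde\Sigma}=(a-3)H+(b-2)\Gamma-D$, where $D$ lies over the singular
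locus of $\Sigma$. The divisor $D$ is effective: its non--exceptional part is the
conductor, and the negativity lemma \cite[Lemma 3.39]{KM} applies. By adjunction,
\[
(C'')^2\ge 2g-2-ad-bn>d^2/3 .
\]
We have $H^2=b$, $H\cdot\Gamma=a$, $\Gamma^2=0$, $H\cdot C''=d$ and
$\Gamma\cdot C''=n$. The Hodge index theorem for $C''$ and $H$ gives $b<3$. For
$C''$ and $nH+d\Gamma$ it gives $2nda\,(C'')^2\le4n^2d^2$, so $a\le6n/d$.
\end{proof}

We shall twice use Siegel's lemma in the following form, which is proved by
counting coefficients, since $(12/11)^2<6/5$. {\it A homogeneous system of $r$
linear equations in at least $6r/5$ unknowns, whose coefficients are polynomials
of degree at most $\Delta$ in one or two variables, has a nonzero polynomial
solution of degree at most $11\Delta$.}

The last result of this section concerns equations of low degree in one of the
variables. Their degree in the other variable is arbitrary.

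\begin{proposition}\label{pS}
There is an absolute constant $c_1$ with the following property. Let
$a,b\in\C[x,\zeta]$ be coprime, with $a\ne0$, $\deg_\zeta a\le J$ and
$\deg_\zeta b\le J+2$, where $J\ge1$. Suppose that $a\,d\zeta+b\,dx=0$ has
$s\ge c_1J$ distinct irreducible invariant curves $\psi_k=0$, all of degree $e$
in $\zeta$.
\begin{itemize}
\item[$(a)$] If $e=1$, all cross--ratios of the roots of the $\psi_k$ are
constant.
\item[$(b)$] If $e=2$, at least $s/c_1$ of the $\psi_k$ lie in one
two--dimensional vector space over $\C(x)$.
\end{itemize}
\end{proposition}

\begin{proof}
Regard the $\psi_k$ as binary forms. Hypotheses and conclusions are preserved by
M\"obius changes of $\zeta$ over $\C(x)$. Choose the coordinate $\zeta$ so that
$h=\max_k\deg_x\psi_k$ is minimal. After a further change over $\C$, no root is
$\infty$. If $h=0$, then $e=1$ and $(a)$ holds. Assume $h\ge1$.

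We first bound the degrees of $a$ and $b$ in $x$. We look for $a',b'$ of degree
at most $4(J+2)$ in $\zeta$ such that $\psi_k$ divides
$a'\partial_x\psi_k-b'\partial_\zeta\psi_k$ for $6(J+2)/e$ of the indices $k$.
These are $6(J+2)$ linear equations over $\C[x]$, of degree $O(Jh)$, in more than
$8(J+2)$ unknowns. So there is a nonzero solution of degree $O(Jh)$ in $x$. The
polynomial $ab'-a'b$ is divisible by these $\psi_k$ and has degree at most
$5(J+2)$ in $\zeta$, so it is zero. As $a$ and $b$ are coprime, they too have
degree $O(Jh)$ in $x$.

Substitute $\zeta=y^h+\alpha x+\beta$ with general $\alpha,\beta\in\C$. We get a
foliation of the $(x,y)$--plane with $M=O(Jh)$ and with invariant curves
$C_k=\{f_k=0\}$, where $f_k=\psi_k(x,y^h+\alpha x+\beta)$ and $h\le d_k\le3h$.
The curve $C_k$ covers $\psi_k=0$ with degree $h$. It is irreducible, because
$\zeta-\alpha x-\beta$ has a simple zero on $\psi_k=0$.

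Fix a small absolute constant $\eta>0$, and then take $c_1$ large. Proposition
\ref{pA} gives $\sum|T_k|=O(Jh^2)$, so half of the curves have
$|T_k|\le\eta^2h^2$. Among them there is a set $G$ of at least $\eta s/6$ curves
whose degrees differ by at most $\eta h$. For $i,j\in G$ we have
$\|\nu_i-\nu_j\|\le2\eta h$ by \eqref{norm}. For every $k$ the genus formula
gives $\sum_{\nu_k(p)\ge2}\nu_k(p)^2\le2d_k^2$. Hence the sum in \eqref{ratio} is
at most $\|\nu_i-\nu_j\|^2+\sqrt2\,d_k\|\nu_i-\nu_j\|=O(\eta h^2)$. Dividing by
the degree of the covering, we obtain
\begin{equation}\label{descent}
\deg\bigl((\psi_i/\psi_j)|_{\psi_k=0}\bigr)=O(\eta h)
\qquad\text{for } i,j\in G \text{ and all } k\ne i,j .
\end{equation}

If $e=1$, take $\psi_i/\psi_j$ as a new coordinate. The roots become $0$,
$\infty$ and rational functions of degree $O(\eta h)<h$. This contradicts the
minimality of $h$ and proves $(a)$.

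If $e=2$, we show that the $\psi_i$ with $i\in G$ span at most two dimensions.
Suppose that three of them, $\psi_1,\psi_2,\psi_3$, are independent. They map the
projective line isomorphically onto a smooth conic over $\C(x)$. We use the usual
height on $\overline{\C(x)}$: the degree of a function on a curve, divided by the
degree of $x$ on that curve. By \eqref{descent}, the two points $\psi_k=0$ of the
conic have coordinates of height $O(\eta h)$ when $k\ge4$. Five of these points
determine the conic, so it has an equation with coefficients in $\C[x]$ of degree
at most $h'=O(\eta h)$. The points with $k\le3$ are its intersections with the
coordinate lines, so they also have height $O(\eta h)$.

As in Tsen's theorem, the conic has a point whose coordinates are polynomials of
degree at most $h'$, since this amounts to $3h'+1$ homogeneous equations in
$3h'+3$ complex unknowns. Projection from that point is a coordinate over $\C(x)$
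in which the roots of all the $\psi_k$ have height $O(\eta h)$. Their minimal
polynomials then have degree $O(\eta h)<h$ in $x$. This again contradicts the
minimality of $h$.
\end{proof}

\section{Proofs of the main results}\label{s3}

\subsection{Proof of Theorem \ref{t2}}

The model for the argument is the fact that three disjoint curves with
proportional classes on a surface lie in fibres of one fibration \cite{To,Pe}.
Our curves will only have nearly equal classes. From this we first get algebraic
relations whose coefficients have low degree. We then use the foliation and
Proposition \ref{pS} to obtain a true pencil.

Suppose the theorem is false. Then there is a sequence of foliations without
rational first integral, each with a finite set of admissible curves, such that
$\sum d_i^2/M^2\to\infty$. The symbols $O$ and $o$ now refer to this sequence and
are uniform in the indices of the curves. We pass to subsequences freely. We use
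a general affine chart, in which $\F$ is given by a polynomial field $\X$ of
degree at most $M-1$ with isolated zeros, and we put $\K=\C(x,y)$.

\medskip
\noindent{\it Step 1. Choice of the curves.}
Let $d=\max d_i$ and $\Lambda=\lceil M/d\rceil$. By Lemma \ref{ldeg} we have
$d\le2M$, so Proposition \ref{pA} applies and its bound is $O(Md)$. In particular
\[
\sum_i\rho_i=O(Md),\qquad\text{where}\quad
\rho_i=|T_i|+\sum_{p\in\cN}\nu_i(p)^2 .
\]
By admissibility and Theorem \ref{tCLS}, $\nu_i(p)\le2$ for all $i$ and all
$p\notin\cN$.

If $d_i\le d/4$, intersecting $C_i$ with a curve of degree $d$ gives
\[
4d_i^2\le d_id\le 2(d_i^2+T_i)+\sum_{p\in\cN}\nu_i(p)s_p .
\]
So these curves contribute only $O(Md)$ to $\sum d_i^2$. The number $s$ of the
other curves therefore satisfies $s/\Lambda^2\to\infty$. Half of them have
$\rho_i=O(Md/s)$. Among these choose a set $G$ of at least $\sqrt s/4$ curves
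whose degrees differ by at most $d/\sqrt s$. From now on $d$ is the largest
degree in $G$, and $\delta=d/\sqrt s$. Then, for $i\in G$,
\begin{equation}\label{scales}
\frac{|G|}{\Lambda}\to\infty,\quad \Lambda\delta=o(d),\quad M=O(\Lambda d),\quad
d-d_i=O(\delta),\quad \rho_i=O(\delta d).
\end{equation}
The sum in \eqref{ratio} is at most $2\|\nu_i-\nu_j\|^2+\rho_k$. Hence, for
distinct $i,j,k\in G$,
\begin{equation}\label{low}
\deg\bigl((f_i/f_j)|_{C_k}\bigr)=O(\delta d).
\end{equation}
The absence of a first integral is used only through the following fact.
\begin{itemize}
\item[(P)] A nonconstant rational function $A/B$ of degree $O(d)$ is constant on
at most $O(\Lambda)$ curves of $G$.
\end{itemize}
Indeed, these curves are components of the zero set of $A\,\X B-B\,\X A$, a
nonzero polynomial of degree $O(\Lambda d)$. By (P) and \eqref{low}, $\delta d$
stays away from zero, so $d\to\infty$.

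For $k\in G$ we have
\[
\sum_p\nu_k(p)(\nu_k(p)-1)\le\tfrac12(d_k^2+T_k)+\rho_k=(\tfrac12+o(1))d^2 .
\]
So the genus $g_k$ satisfies $2g_k-2\ge(\frac12-o(1))d^2$, and Lemma \ref{lB}
applies to $C_k$. The slope $dy/dx$ is a function on $C_k$ whose degree is the
class of $C_k$. The class equals $2g_k-2+2d_k-\sum(\mu-1)$, where $\mu$ runs over
the multiplicities of the branches, and this last sum is at most
$\frac12\sum_p\nu_k(p)(\nu_k(p)-1)$. Therefore
\begin{equation}\label{class}
\deg\bigl((dy/dx)|_{C_k}\bigr)\ge(\tfrac14-o(1))\,d^2 .
\end{equation}

\medskip
\noindent{\it Step 2. Equations with small coefficients.}
Call an element of $\K$ {\it small} if its degree is $O(\delta)$. Call a
polynomial in $z$, or in $z$ and $w$, {\it moderate} if its degree is
$O(\Lambda)$ and its coefficients are elements of $\C[x,y]$ of degree
$O(\Lambda\delta)$. By \eqref{scales}, no nonzero element of $\C[x,y]$ of degree
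$O(\Lambda\delta)$ vanishes on a curve of $G$.

Let $t$ be a function of degree $O(\delta d)$ on $C_k$, $k\in G$. By Lemma
\ref{lB}, $t$ is a root of an irreducible $\phi\in\C[x,y][z]$ of degree $1$ or
$2$ in $z$, with small coefficients. A moderate $U(z)$ vanishes at $t$ if and
only if $\phi$ divides it, because the resultant of $U$ and $\phi$ has degree
$O(\Lambda\delta)$. In particular $\phi$ is unique up to a constant. We say that
$k$ is {\it aligned} with $i,j$ if the polynomial $\phi$ of $(f_i/f_j)|_{C_k}$ is
linear. Equivalently, a nontrivial combination of $f_i$ and $f_j$ with small
coefficients vanishes on $C_k$.

We claim that if $t_1,t_2$ have degree $O(\delta d)$ on $C_k$, then $1,t_1,t_2$
satisfy a nontrivial linear relation with small coefficients. This is clear
unless the equations of $t_1$, $t_2$ and $t_1+t_2$ are all quadratic. In that
case, after subtracting small functions from $t_1$ and $t_2$, they read
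$t_1^2=D_1$, $t_2^2=D_2$ and $(t_1+t_2-r)^2=D$, with $D_1,D_2,D,r$ small. Thus
$2t_2(t_1-r)=2rt_1+r'$ with $r'$ small. Multiplying by $t_1+r$ gives
\[
2(D_1-r^2)\,t_2=(2r^2+r')\,t_1+r(2D_1+r').
\]
This is the required relation unless $D_1=r^2$, and then $t_1=\pm r$.

Finally, for distinct $i,j\in G$, the element $f_i/f_j$ of $\K$ is not a root of
any nonzero polynomial with small coefficients in $\C[x,y]$. Otherwise $f_j$
would divide the leading coefficient.

\medskip
\noindent{\it Step 3. A line or a conic over $\K$.}
On a subsequence one of two cases occurs.

\smallskip
\noindent{\it Case} 1. For some pair of indices, say $1,2$, the number of aligned
indices divided by $\Lambda$ tends to infinity. Replace $G$ by the set of these
indices. Put $e=1$, $\Pi=(f_1/f_2,0)\in\K^2$ and $\lambda_k=w$.

\smallskip
\noindent{\it Case} 2. Every pair has $O(\Lambda)$ aligned indices. Fix indices
$1,2$ and an index $3$ not aligned with them. Remove from $G$ these three indices
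and all those aligned with $1,2$. Put $e=2$ and $\Pi=(f_1/f_2,f_3/f_2)$. By Step
2, for each $k\in G$ there is $\lambda_k=w-\alpha_kz-\beta_k$, with
$\alpha_k,\beta_k$ small, such that $\lambda_k(\Pi)$ vanishes on $C_k$.

\smallskip
In both cases \eqref{scales} still holds, and the polynomial $\phi_k$ of
$(f_1/f_2)|_{C_k}$ has degree $e$ in $z$. The equations $\phi_k=\lambda_k=0$
define a closed point $P_k$ of degree $e$ in the $(z,w)$--plane over $\K$.
Eliminating $w$ and using Step 2, we get:
\begin{itemize}
\item[(V)] If $U(z,w)$ is moderate, then $U(\Pi)$ vanishes on $C_k$ if and only
if $U$ vanishes at $P_k$.
\end{itemize}
We claim that the $P_k$ are distinct and lie on a smooth curve $Y$ of degree $e$
over $\K$ which contains $\Pi$.

In Case 1 take $Y=\{w=0\}$. The nonzero polynomial $f_2\,\phi_k(f_1/f_2)$ has
degree at most $d+O(\delta)$, so it vanishes on only one curve of $G$. By (V) the
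$P_k$ are distinct.

In Case 2 no nonzero affine function of $z,w$ with small coefficients vanishes at
$\Pi$. To see this, restrict the resulting relation among $f_1,f_2,f_3$ to $C_3$.
Comparing degrees, we obtain
\begin{equation}\label{linear}
f_2\,\lambda_k(\Pi)=a_kf_k\qquad\text{with } a_k\ne0 \text{ small}.
\end{equation}
So the $P_k$ are again distinct. Four of them impose eight linear conditions on
cubics in $z,w$. By Cramer's rule there are two cubics $U$, independent over $\K$
and with small coefficients, which vanish at these points. For each of them the
polynomial $f_2^3U(\Pi)$ has degree at most $3d+O(\delta)$ and vanishes on four
curves of $G$. Hence $U(\Pi)=0$.

Take an irreducible factor of each cubic which vanishes at $\Pi$. The two factors
are proportional, since otherwise elimination of $w$ would give an equation for
$f_1/f_2$ with small coefficients. So they have degree at most two, and we have
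excluded degree one. They define an irreducible conic $Y$ through $\Pi$. If $Y$
were singular, it would be a pair of conjugate lines meeting at $\Pi$, and the
partial derivatives of its equation would vanish at $\Pi$. This has also been
excluded. By (V), $Y$ contains every $P_k$, and so $P_k=Y\cap\{\lambda_k=0\}$.

\medskip
\noindent{\it Step 4. A differential equation satisfied by all the $P_k$.}
Put $J=\lceil M/d\rceil+2=O(\Lambda)$. Fix $4eJ+1$ monomials in $z,w$ of degree at
most $4J$ which are linearly independent on $Y$. We look for
\[
\Omega=U\,dz+V_1\,dx+V_2\,dy,
\]
where $U,V_1,V_2$ are combinations of these monomials over $\C[x,y]$, such that
\begin{equation}\label{pfaff}
R_{k1}=V_1\,\partial_z\phi_k-U\,\partial_x\phi_k\quad\text{and}\quad
R_{k2}=V_2\,\partial_z\phi_k-U\,\partial_y\phi_k\quad\text{vanish at }P_k .
\end{equation}
Impose this for $5J$ indices $k\in G$. These are $10eJ$ linear equations, with
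coefficients of degree $O(\Lambda\delta)$, in more than $12eJ$ unknowns. Siegel's
lemma gives a nonzero moderate solution. We have $U\ne0$. Otherwise $V_1$ and
$V_2$ would vanish at $5J$ points of degree $e$ on $Y$, and so would be zero by
B\'ezout's theorem.

Let $\Omega_\Pi$ be the rational $1$--form on the $(x,y)$--plane obtained by
substituting $\Pi$ for $(z,w)$. For every $k\in G$, differentiating
$\phi_k(f_1/f_2)=0$ along $C_k$ gives
\begin{equation}\label{restr}
\partial_z\phi_k(\Pi)\;\Omega_\Pi=R_{k1}(\Pi)\,dx+R_{k2}(\Pi)\,dy
\qquad\text{on }C_k,
\end{equation}
and $\partial_z\phi_k(\Pi)$ does not vanish on $C_k$ by (V). Since $f_1$ and $f_2$
are invariant, $f_2^{4J+1}\Omega_\Pi(\X)$ is a polynomial, of degree at most
$(4J+1)d+M+o(d)$. By \eqref{restr} it vanishes on the $5J$ chosen curves. Their
total degree is $5Jd-o(d)$, which is larger. Hence $\Omega_\Pi(\X)=0$.

It follows that both sides of \eqref{restr} vanish for {\it every} $k\in G$. The
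polynomials $R_{k1}$ and $R_{k2}$ are moderate. So by \eqref{low} the functions
$R_{k1}(\Pi)$ and $R_{k2}(\Pi)$ have degree $O(\Lambda\delta d)=o(d^2)$ on $C_k$.
If they were not both zero, the slope of $C_k$ would have degree $o(d^2)$,
contrary to \eqref{class}. By (V), condition \eqref{pfaff} holds for all
$k\in G$.

\medskip
\noindent{\it Step 5. The contradiction.}
Since $Y$ has the $\K$--point $\Pi$, it has a parameter $\zeta$ over $\K$. The
functions $z,w$ become quotients of polynomials of degree at most $e$ in $\zeta$,
with a common denominator. In Case 1 we take $\zeta=z$. The point $P_k$ is
defined by an irreducible $\psi_k\in\C[x,y,\zeta]$ of degree $e$ in $\zeta$. In
Case 2 the parametrization identifies affine functions of $z,w$ with polynomials
of degree at most two in $\zeta$, and $\lambda_k$ with a multiple of $\psi_k$.

After clearing denominators, $\Omega$ becomes a polynomial $1$--form in
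$x,y,\zeta$, of degree $O(\Lambda)$ in $\zeta$, in which $d\zeta$ has a nonzero
coefficient. By \eqref{pfaff} its pull--back to each surface $\psi_k=0$ is zero.

Restrict $(x,y)$ to a general line. The coefficient of $d\zeta$ stays nonzero and
the $\psi_k$ stay irreducible and distinct. Independent triples of them stay
independent, and nonconstant cross--ratios stay nonconstant. Divide the
restricted form by the greatest common divisor of its coefficients. All but
$O(\Lambda)$ of the curves $\psi_k=0$ remain invariant. As
$|G|/\Lambda\to\infty$, Proposition \ref{pS} applies. It gives a subset
$G'\subset G$, with $|G'|/\Lambda\to\infty$, on which its conclusion holds over
$\K$.

In Case 1 the roots $r_k\in\K$ of the $\phi_k$, $k\in G'$, have constant
cross--ratios. They are small, and $f_1/f_2=r_k$ on $C_k$. So the cross--ratio of
$f_1/f_2$ with three fixed roots is a nonconstant rational function of degree
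$O(d)$ which is constant on all the other curves of $G'$. This contradicts (P).

In Case 2 the $\lambda_k$, $k\in G'$, span a space of dimension two over $\K$.
Fix distinct $i,j\in G'$. By Cramer's rule, every other $\lambda_k$ with
$k\in G'$ is a combination of $\lambda_i$ and $\lambda_j$ with small
coefficients. By \eqref{linear}, $k$ is then aligned with $i,j$. This contradicts
the definition of Case 2, and the theorem is proved. \qed

\subsection{Proof of Theorem \ref{t1}}

If $\X$ has a rational first integral, then near each periodic orbit it has a
nonconstant real analytic first integral. The return map is then the identity,
so there are no limit cycles.

Otherwise Theorem \ref{t2} applies to $\F$. An irreducible curve $C$ which
contains a limit cycle is real. Its limit cycles contain no zero of $\X$, so they
consist of smooth points of $C$ and are distinct components of the real locus of
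its normalization. By Harnack's theorem their number is at most
$g(C)+1\le(\deg C)^2$. Summing over the admissible curves gives the result. \qed

\subsection{Proof of Theorem \ref{t3}}

Let $x_0=9/\sqrt8$, and let $\tau,\varepsilon$ be small real parameters. Put
\begin{gather*}
g=x^2+y^2-9,\qquad h=g-1,\qquad u=x_0-x,\qquad v=\tfrac89(x_0+x+\tau y),\\
f=h^2+guv=1+g\,(g-2+uv),\qquad
\omega=(h+\varepsilon u)\,df-2f\,dh .
\end{gather*}
The pull--back of $\omega$ to the quartic $f=0$ vanishes. So does its pull--back
to the circle $g=0$, where $f$ and $h$ are constant, and to the line $u=0$, where
$f=h^2$.

Let $\hat f,\hat h,\hat u$ be the homogenizations, with third coordinate $z$.
Then $\omega$ extends to the projective $1$--form
\[
\hat h\,d\hat f-2\hat f\,d\hat h+\varepsilon\hat u\,(z\,d\hat f-4\hat f\,dz),
\]
whose coefficients have degree $5$. Its pull--back to $\hat u=0$ vanishes, so in
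the affine chart $\hat u=1$ it defines a polynomial vector field of degree at
most $4$. It is enough to find five hyperbolic cycles of $\omega=0$ on $fg=0$
which avoid the line $u=0$. If necessary, multiplication by linear factors which
do not vanish on the cycles makes the degree exactly $4$.

For $\tau=0$ we have $f=1+g\tilde g$, where $\tilde g=x^2/9+y^2-2$. The critical
values of $g\tilde g$ are $0$, $18$, $-9/4$ and $-49/4$, and its leading form has
no repeated factor. So the quartic is non--singular. The two ellipses cross at
four real points, and $\{g\tilde g<0\}$ consists of four crescents. We have $f=1$
on their boundaries, and $f<0$ at the points $(\pm4,0)$ and $(0,\pm2)$, one in
each crescent. Hence the quartic has four ovals, which is Harnack's maximum. They
bound four closed discs $D_j$, on which $f\le0$.

The discs $D_j$ avoid $g=0$. Since $x_0^2>10$, they avoid $u=0$, where $f=h^2>0$,
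and $h=0$, where $f=uv>0$. For $\varepsilon=0$ we have $\omega=h\,df\ne0$ at the
points of the ovals and $\omega=-uv\,dg\ne0$ at the points of the circle. All
these properties persist for small $\tau$ and $\varepsilon$. So the five curves
are periodic orbits.

If $\omega=A\,dF+F\beta$ near a periodic orbit $F=0$, the logarithm of its
multiplier is $-\oint\beta/A$, up to the sign given by the orientation. For the
oval $\partial D_j$, Stokes' theorem shows that this is
\[
2\oint\frac{dh}{h+\varepsilon u}=4\varepsilon I_j(\tau)+O(\varepsilon^2),
\qquad I_j(\tau)=\iint_{D_j}\frac{y}{h^2}\,dx\,dy .
\]
Two of the discs avoid $y=0$, and for them $I_j(0)\ne0$. For the other two
$I_j(0)=0$ by symmetry. But $\partial_\tau f=\frac89ygu$, and $gu$ has constant
sign on $\partial D_j$, so
\[
I_j'(0)=-\frac89\oint_{\partial D_j}\frac{y^2gu}{h^2\,|\nabla f|}\,ds\ne0 .
\]
For the circle the logarithm of the multiplier is
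\[
-\oint\frac{d(uv)}{uv+2\varepsilon u/(1-\varepsilon u)}
=-\frac{16}{9}\,\varepsilon\tau\iint_{g\le0}\frac{dx\,dy}{uv^2}
+O(\varepsilon^2),
\]
and $u,v>0$ on the disc $g\le0$. Fix a small $\tau\ne0$, and then take
$\varepsilon\ne0$ small. All five periodic orbits are then hyperbolic. \qed

\medskip
The circle and the quartic meet only at the two circular points, with contact of
order four. This is why the theorem of \cite{Zh} does not apply to the example.

\section{Appendix}\label{s4}

\subsection{A local estimate}

\begin{lemma}\label{lloc}
Let $o$ be a singularity, with Milnor number $\mu$, of a foliation on a smooth
surface. Let $\cP$ be a cluster over $o$, possibly empty, and let $C$ be an
invariant curve whose strict transform $\widetilde C$ is smooth. Then
$\sum_{p\in\cP}(l_p-1)^2\le\mu$, and the points over $o$ contribute at most
$3\mu$ to $Z(\widetilde C)$.
\end{lemma}

\begin{proof}
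By Seidenberg's theorem \cite{Se}, we can enlarge $\cP$ to a nonempty cluster
$\cP'$ after which all singularities over $o$ are reduced. Their Milnor numbers
add up to
\[
\mu'=\mu+|\cP'|-\sum_{\cP'}l_p(l_p-1).
\]
Let $\mathcal D\subset\cP'$ be the set of points whose exceptional line is not
invariant. The invariant exceptional lines form $r$ disjoint trees, with
$|\cP'|-|\mathcal D|-r$ corners in all. Each corner is a singularity, and being
reduced it has no third separatrix.

Each tree has a negative definite intersection matrix. By the Camacho--Sad
theorem \cite{CS}, in the form given in \cite[Chapter 3]{Br}, such a tree
contains a singularity with a separatrix outside the tree. This singularity is
not one of the corners. Hence $\mu'\ge|\cP'|-|\mathcal D|$. Since $l_p\ge2$ on
$\mathcal D$, we get
\[
\mu\ge\sum_{\cP'}l_p(l_p-1)-|\mathcal D|\ge\sum_{\cP'}(l_p-1)^2 .
\]

When the line of a point $p\in\mathcal D$ is created, it meets at most two
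earlier lines and contains at most $l_p-2$ singularities. So in the end it meets
at most $l_p$ exceptional lines, and $r\le1+\sum_{\mathcal D}(l_p-1)$. The Milnor
numbers away from the corners therefore add up to at most
\[
\mu'-(|\cP'|-|\mathcal D|-r)\le
\mu+1-\sum_{\cP'}l_p(l_p-1)+\sum_{\mathcal D}l_p\le\mu+1 .
\]
The final transform of $C$ avoids the corners. By \eqref{index}, blowing up a
point $p$ of a smooth invariant curve lowers $Z$ by $l_p-1$. So the contribution
to $Z(\widetilde C)$ is at most $\mu+1+\sum_{\cP'}(l_p-1)\le3\mu$.
\end{proof}

\subsection{Proof of Proposition \ref{pA}}

Put $W=\sum d_i^2$, $n=\sum d_i$, $\kappa=M/n$ and $\eta=1/c_0\le1/4000$. The
hypothesis and the inequality $W\le nd$ give
\[
\kappa\le\eta,\qquad \kappa W\le Md,\qquad d^2\le\eta W .
\]
Let $T=\sum T_i$ and $T^*=\sum|T_i|$. By the Cauchy--Schwarz inequality,
$(d_i^2+T_i)(d_j^2+T_j)\ge d_i^2d_j^2$ for $i\ne j$. So at most one $T_i$ is
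negative, and $T^*\le T+2d^2$. We shall use the subcluster
$\cQ=\{p\in\cP:\ s_p\ge1000\}$ and the quantities
\[
\sigma=\sigma(\cQ),\qquad L=\sum_{\cQ}l_p,\qquad
R=\sum_{\cQ}(l_p-\kappa s_p)^2 .
\]

\medskip
\noindent{\it The number of points.}
Put $w_p=\sum_i\nu_i(p)^2$ and $u_p=\sum_id_i\nu_i(p)$. Then $w_p\ge s_p\ge2$,
and
\[
\sum_pw_p=W+T,\qquad \sum_pu_p^2=W^2+\sum_id_i^2T_i .
\]
Call $p$ {\it light} if $u_p\le W/(4d)$, and {\it heavy} otherwise. All points
outside $\cQ$ are light. By Cauchy--Schwarz,
$u_p^2\le w_p\sum_{\nu_i(p)>0}d_i^2$. The last sum is at most $W$, and for light
$p$ it is at most $du_p\le W/4$. Hence
\[
\tfrac34\sum_{\rm light}w_p\le\sum_p\Bigl(w_p-\frac{u_p^2}{W}\Bigr)
\le(1+\eta)T^* .
\]
The number of heavy points is at most
$16d^2W^{-2}\sum u_p^2\le16d^2+\eta T^*$. Therefore
\begin{equation}\label{count}
\sum_{\cP\setminus\cQ}s_p\le\tfrac75T^*,\qquad
|\cP|\le\tfrac34T^*+16d^2,\qquad
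|\cQ|\le\tfrac1{500}T^*+16d^2 .
\end{equation}

\medskip
\noindent{\it A bound for $T^*$.}
Let $\widetilde C=\sum\widetilde C_i$ and $Z=Z(\widetilde C)$. We apply Lemma
\ref{lloc} at the singularities which remain after blowing up $\cQ$, and we use
\eqref{normal}. This gives
\begin{equation}\label{budget}
\sum_{\cP\setminus\cQ}(l_p-1)^2\le\sigma,\qquad Z\le3\sigma,\qquad
\sum_{\cQ}l_p^2\le M^2+L+|\cQ|-\sigma .
\end{equation}
The class $\widetilde C-N$ is not big, and its product with $H$ is $n-M>0$. So
$(\widetilde C-N)^2\le0$, which by \eqref{index} means $T\le2Z-N^2$. As
$l_p^2\le1+3(l_p-1)^2$, it follows from \eqref{budget} that
$T\le8\sigma+L+|\cP|$. With \eqref{count} we get
\begin{equation}\label{Tbound}
T^*\le32(\sigma+L)+72d^2 .
\end{equation}

\medskip
\noindent{\it A bound for $\sigma+L$.}
Formula \eqref{index} reads $\sum_{\cP}l_ps_p=nM+T-Z$. By \eqref{count} and
\eqref{budget}, the points outside $\cQ$ contribute at most
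$1000\sigma+\frac75T^*$ to this sum. Also $\sum_{\cP}s_p^2=n^2+T$. When we expand
$R$ and use these estimates and \eqref{budget}, the terms $M^2$ cancel, and we
find
\[
R+\sigma\le L+|\cQ|+O(\eta)(\sigma+T^*).
\]
The inequality $2l\le\frac12(l-\kappa s)^2+2\kappa s+2$, summed over $\cQ$, gives
\[
2L\le\tfrac12R+2Md+2\eta T^*+2|\cQ| .
\]
Adding the last two inequalities, we obtain
\[
\tfrac12R+\sigma+L\le3|\cQ|+2Md+O(\eta)(\sigma+T^*).
\]
By \eqref{count} and \eqref{Tbound}, the right side is at most
$(\frac15+O(\eta))(\sigma+L)+O(d(M+d))$. So for $c_0$ large enough, $R$,
$\sigma$, $L$ and $T^*$ are all $O(d(M+d))$.

Finally, $l_p-\kappa s_p\ge s_p/4$ for $p\in\cN$. Hence
\[
\sum_{\cN}s_p^2\le16R+1000\sum_{\cP\setminus\cQ}s_p=O\bigl(d(M+d)\bigr).
\]
This proves the proposition. \qed

\begin{thebibliography}{99}

\bibitem{BV} L. Barreira and C. Valls, Cofactor rank and algebraic limit cycles
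of planar polynomial vector fields, arXiv:2612.19172.

\bibitem{Bo} F. A. Bogomolov, Holomorphic tensors and vector bundles on
projective varieties, {\it Math. USSR Izv.} {\bf 13} (1979), 499--555.

\bibitem{Br} M. Brunella, {\it Birational Geometry of Foliations}, IMPA
Monographs {\bf 1}, Springer, Cham, 2015.

\bibitem{CLS} C. Camacho, A. Lins Neto and P. Sad, Topological invariants and
equidesingularization for holomorphic vector fields, {\it J. Differential Geom.}
{\bf 20} (1984), 143--174.

\bibitem{CS} C. Camacho and P. Sad, Invariant varieties through singularities of
holomorphic vector fields, {\it Ann. Math.} {\bf 115} (1982), 579--595.

\bibitem{Ca} M. M. Carnicer, The Poincar\'e problem in the nondicritical case,
{\it Ann. Math.} {\bf 140} (1994), 289--294.

\bibitem{CL} D. Cerveau and A. Lins Neto, Holomorphic foliations in
$\mathbb{CP}(2)$ having an invariant algebraic curve, {\it Ann. Inst. Fourier}
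{\bf 41} (1991), 883--903.

\bibitem{CFZ} H. Chen, L. Fang and X. Zhang, Algebraic limit cycles of
polynomial systems with homogeneous nonlinearities and a star node,
arXiv:2612.47672.

\bibitem{Ch} C. Christopher, Polynomial vector fields with prescribed algebraic
limit cycles, {\it Geom. Dedicata} {\bf 88} (2001), 255--258.

\bibitem{EV} H. Esnault and E. Viehweg, {\it Lectures on Vanishing Theorems},
DMV Seminar {\bf 20}, Birkh\"auser, Basel, 1992.

\bibitem{KM} J. Koll\'ar and S. Mori, {\it Birational Geometry of Algebraic
Varieties}, Cambridge University Press, Cambridge, 1998.

\bibitem{LZ} C. Liu and Z. Zhuang, Algebraic limit cycles of every even degree
in cubic polynomial systems, arXiv:2612.40505.

\bibitem{LRS} J. Llibre, R. Ram\'irez and N. Sadovskaia, On the 16th Hilbert
problem for algebraic limit cycles, {\it J. Differential Equations} {\bf 248}
(2010), 1401--1409.

\bibitem{LRS1} J. Llibre, R. Ram\'irez and N. Sadovskaia, On the 16th Hilbert
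problem for limit cycles on nonsingular algebraic curves, {\it J. Differential
Equations} {\bf 250} (2011), 983--999.

\bibitem{OA} OpenAI, Uniform bounds for planar polynomial limit cycles,
preprint, 2026, github.com/openai/math.

\bibitem{Pe} J. V. Pereira, Fibrations, divisors and transcendental leaves,
{\it J. Algebraic Geom.} {\bf 15} (2006), 87--110.

\bibitem{Se} A. Seidenberg, Reduction of singularities of the differential
equation $A\,dy=B\,dx$, {\it Amer. J. Math.} {\bf 90} (1968), 248--269.

\bibitem{To} B. Totaro, The topology of smooth divisors and the arithmetic of
abelian varieties, {\it Michigan Math. J.} {\bf 48} (2000), 611--624.

\bibitem{Zh} X. Zhang, The 16th Hilbert problem on algebraic limit cycles,
{\it J. Differential Equations} {\bf 251} (2011), 1778--1789; arXiv:1407.7946.

\end{thebibliography}
\end{document}
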